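# The second page of the Sauer–Thom spectral sequence and a Künneth formula for extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the term $E_2^{pq}$ of the Sauer–Thom spectral sequence has dimension $b_p^{(2)}(\text{quotient})\cdot b_q^{(2)}(\text{kernel})$ for a large class of quotients. The only assumption on the kernel is that its $q$-th $L^2$-Betti number is finite. We deduce a Künneth inequality for extensions and fibrations, a permanence theorem for the Hopf–Singer conjecture, and a permanence theorem for Lück's twisting conjecture.

## 1. Introduction

Groups are countable, $b_n$ denotes the $n$-th $L^2$-Betti number, and $0\cdot\infty=0$.

### Previous results

For a strong extension $1\to\mathcal S\to\mathcal G\to\mathcal Q\to1$ of discrete measured groupoids, Sauer and Thom [ST, Theorem 4.7] construct a spectral sequence
$$E_2^{pq}=H^p\big(\mathcal Q,H^q(\mathcal S,\mathcal U(\mathcal G))\big)\Longrightarrow H^{p+q}(\mathcal G,\mathcal U(\mathcal G)).$$
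Here $\mathcal U(\mathcal G)$ is the algebra of affiliated operators, and the abutment has dimension $b_{p+q}(\mathcal G)$. They do not compute $\dim E_2^{pq}$ in general. The obstacle is that the action of $\mathcal Q$ on the cohomology of $\mathcal S$ need not be unitary.

For arbitrary kernels, the known results are vanishing theorems.

* If $\mathcal Q$ is infinite amenable and $b_n(\mathcal S)<\infty$, then $b_n(\mathcal G)=0$ ([Ga] for groups, [ST] in general).
* If $\mathcal Q$ is infinite, $b_q(\mathcal S)=0$ for $q<n$, and $b_n(\mathcal S)<\infty$, then $b_n(\mathcal G)=0$ [ST]. Sánchez-Peralta [SP] extended the group case to subgroups containing a normal subgroup.
* The columns above the measurable cohomological dimension of $\mathcal Q$ vanish. Hence the Hopf–Singer conjecture passes from an even-dimensional fibre to the total space when the base has poly-surface fundamental group [ST].

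Künneth inequalities are known for fibrations $F\to E\to B$ with $\pi_1E\cong\pi_1B$, that is, with trivial kernel. They follow from Lück's twisting conjecture [Lü2] on finite-dimensional representations. That conjecture was proved by Kielak and Sun [KS] for locally indicable groups, and by Boschheidgen and Jaikin-Zapirain [BJ] for sofic groups.

### New results

Write $Q\preceq P$ if there are a probability measure preserving action $Q\curvearrowright X$ and a measurable cocycle $c\colon Q\times X\to P$ with $c(g,x)\ne1$ almost everywhere for each $g\neq 1$. For example, this holds if $Q\le P$.

Let $\mathcal C$ be the smallest class of groups that contains the finitely generated free groups and is closed under extensions, increasing unions, and passage from $P$ to any $Q\preceq P$. Call a group **admissible** if it has a locally indicable normal subgroup with quotient in $\mathcal C$.

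The class $\mathcal C$ is closed under measure equivalence. It contains all amenable groups, all virtually special groups, and all discrete subgroups of finite products of isometry groups of real hyperbolic spaces and regular locally finite trees (§4). These groups, and all virtually locally indicable groups, are admissible.

**Theorem A.** *Let $1\to\mathcal S\to\mathcal G\to\mathcal Q\to1$ be a strong extension. Assume one of the following.*

1. *$\mathcal Q=Y\rtimes P$ with $P$ admissible.*
2. *There is a Borel homomorphism $c\colon\mathcal Q\to P$ with $P\in\mathcal C$ and $c^{-1}(1)=\mathcal Q^0$. This includes all treeable equivalence relations.*

*If $b_q(\mathcal S)<\infty$, then for every $p$*
$$\dim E_2^{pq}=b_p(\mathcal Q)\,b_q(\mathcal S).$$
*If $b_q(\mathcal S)<\infty$ for all $q\le n$, then*
$$b_n(\mathcal G)\le\sum_{p+q=n}b_p(\mathcal Q)\,b_q(\mathcal S).$$
*Equality holds if $\mathcal Q$ or $\mathcal S$ has at most one nonzero $L^2$-Betti number.*

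**Theorem B.** *Let $F\to E\to B$ be a fibration of connected CW complexes with $\pi_1B$ admissible. Let $\bar F$ be the regular cover of $F$ with group $N=\operatorname{im}(\pi_1F\to\pi_1E)$. The conclusions of Theorem A hold for the Serre spectral sequence with coefficients $\mathcal U(\pi_1E)$. In particular, if $b_q(\bar F;N)<\infty$ for $q\le n$, then*
$$b_n(\tilde E)\le\sum_{p+q=n}b_p(\tilde B)\,b_q(\bar F;N).\tag{1}$$
*Thus $b_n(G)\le\sum_{p+q=n}b_p(G/N)\,b_q(N)$ whenever $G/N$ is admissible and $b_q(N)<\infty$ for $q\le n$.*

Finiteness is necessary, as $F_2\to\mathbb Z$ shows. The inequality can be strict, as the Hopf fibration shows.

The Hopf–Singer conjecture says that the $L^2$-Betti numbers of a closed aspherical manifold vanish outside the middle dimension.

**Corollary C.** *Let $F\to E\to B$ be a fibre bundle of closed aspherical manifolds. Suppose that $\pi_1B$ is admissible and that $B$ satisfies the Hopf–Singer conjecture. If $\dim B=2m$, then*
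$$b_n(\tilde E)=|\chi(B)|\,b_{n-m}(\tilde F)\quad\text{for all }n.$$
*If $\dim B$ is odd, all $b_n(\tilde E)$ vanish. In particular $E$ satisfies the conjecture if $F$ does. The hypotheses on $B$ hold if $\tilde B$ is a product of real hyperbolic spaces of any dimensions.*

These results rest on a non-unitary form of Fell's absorption principle.

**Theorem D.** *(a) Let $Q$ be admissible, $\mathcal N$ a tracial von Neumann algebra, and $\pi\colon Q\to\mathcal U(\mathcal N)^\times$ any homomorphism. For complex matrices $A_g$ of a common size, almost all zero,*
$$\operatorname{rk}\sum_g A_g\otimes\pi(g)\otimes\lambda_g=\operatorname{rk}\sum_gA_g\otimes\lambda_g .\tag{2}$$
*(b) Lück's twisting conjecture, which is (2) for $\mathcal N=M_k(\mathbb C)$, passes from a normal subgroup $N$ to $G$ whenever $G/N\in\mathcal C$. In particular it holds for all sofic-by-$\mathcal C$ groups.*

The main new step is in §3: over a free group, the von Neumann rank with arbitrary operator coefficients is determined by finite algebraic data. This property survives extensions and measure equivalence (§4).

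## 2. Dimension and rank

A tracial algebra $\mathcal M$ is a von Neumann algebra with a faithful normal tracial state. Write $\mathcal U=\mathcal U(\mathcal M)$ for its algebra of affiliated operators. The group von Neumann algebra $LQ$ has generators $\lambda_g$, and $\mathcal U(Q)=\mathcal U(LQ)$. Modules over $\mathcal U$ are right modules unless stated otherwise. A *dimension isomorphism* is a map whose kernel and cokernel have dimension zero.

We use the following standard facts ([Lü1, Chapters 6 and 8], [Sa], [Th], [ST, §2]).

* **(F1)** $\mathcal U$ is regular and self-injective. Its finitely generated projective modules are the $e\mathcal U^k$, with $e\in M_k(\mathcal M)$ a projection, and $\dim e\mathcal U^k=\operatorname{Tr}e$. The dimension of any module is the supremum over its finitely generated projective submodules, and it is additive. Nonzero submodules of $\mathcal U^k$ have positive dimension. The rank of a matrix is the dimension of its image, and square matrices of full rank are invertible.
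* **(F2)** Induction along a trace-preserving embedding is exact and preserves dimension.
* **(F3)** The dual $T^*=\operatorname{Hom}_{\mathcal U}(T,\mathcal U)$ is exact in $T$, has the same dimension as $T$, and vanishes if $\dim T=0$.
* **(F4)** For a directed system of finite-dimensional modules, $\dim\operatorname{colim}M_i=\sup_i\inf_{j\ge i}\dim\operatorname{im}(M_i\to M_j)$.

By (F1), a finite-dimensional module is the direct sum of a finitely generated projective module and a module of arbitrarily small dimension. With (F2) and (F3) this gives:

* **(F5)** For a finite-dimensional left module $T$ and an embedding $\mathcal U\subset\mathcal U'$ as in (F2), the natural maps $T\to T^{**}$ and $T^*\otimes_{\mathcal U}\mathcal U'\to(\mathcal U'\otimes_{\mathcal U}T)^*$ are dimension isomorphisms. Dualizing the first shows that $T^*$ is reflexive.

A *representation* of a ring $R$ is a unital ring homomorphism $\phi\colon R\to\mathcal U(\mathcal N)$ with $\mathcal N$ tracial. Two representations, possibly with different targets, *agree* on a matrix if they give it the same rank. If $R=\bigoplus_{g\in Q}R_g$ is graded, define
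$$\hat\phi\colon R\to\mathcal U(\mathcal N\bar\otimes LQ),\qquad\hat\phi(r)=\phi(r)\otimes\lambda_g\quad(r\in R_g).$$
A matrix $A$ over $R$ is *homogeneous* if its rows and columns have labels $x_k,y_l\in Q$ with $A_{kl}\in R_{x_k^{-1}y_l}$. All labels may be translated simultaneously on the left. By placing $A$ in the upper right corner of a larger zero matrix, we may assume that it is square with equal row and column labels.

**Definition.** The group $Q$ is **local** if the following holds for every $Q$-graded ring: whenever $\phi_1,\phi_2$ agree on all homogeneous matrices, $\hat\phi_1,\hat\phi_2$ agree on all matrices. It is **absorbing** if (2) always holds.

Let $W$ be an $R$-$\mathcal U(\mathcal M)$-bimodule of finite dimension. For an $m\times n$ matrix $A$ over $R$, put $\operatorname{rk}_WA=\dim AW^n$. Given a $Q$-graded subring $R'\subset R$, put
$$\hat W=W\otimes_{\mathcal U(\mathcal M)}\mathcal U(\mathcal M\bar\otimes LQ),\qquad r(w\otimes u)=rw\otimes\lambda_gu\quad(r\in R'_g).$$

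**Lemma 2.1.** *If $0<\beta=\dim W<\infty$, there is a representation $\phi$ of $R$ with $\operatorname{rk}_W=\beta\operatorname{rk}\phi$ on $R$ and $\operatorname{rk}_{\hat W}=\beta\operatorname{rk}\hat\phi$ on $R'$. It is $\mathbb C$-linear if the action on $W$ is.*

*Proof.* By (F2) we may replace $\mathcal M$ by a II$_1$ factor containing it, such as $\mathcal M*LF_2$. Choose a maximal independent family of nonzero finitely generated projective submodules $P_i\subset W$. The quotient $W/\bigoplus P_i$ has dimension zero, since a nonzero projective submodule of it would lift. Thus $\sum\dim P_i=\beta$.

As $\mathcal M$ is a factor, for $k\ge\beta$ there are orthogonal projections $e_i\in M_k(\mathcal M)$ with $P_i\cong e_i\mathcal U^k$. Put $e=\sum e_i$. By injectivity, the map $\bigoplus P_i\to e\mathcal U^k$ extends to $j\colon W\to e\mathcal U^k$, which is a dimension isomorphism.

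By (F3), every map $W\to e\mathcal U^k$ factors uniquely through $j$. So there is a unique action $\phi\colon R\to\operatorname{End}(e\mathcal U^k)=\mathcal U(eM_k(\mathcal M)e)$ making $j$ equivariant. Normalize the trace on $eM_k(\mathcal M)e$. The formulas follow because $j$ and $j\otimes1$ are equivariant dimension isomorphisms. ∎

**Lemma 2.2.** *Let $W,W'$ be finite-dimensional bimodules as above, possibly over different tracial algebras, with $\operatorname{rk}_W=\beta\operatorname{rk}_{W'}$ and $\beta>0$. For every non-negative complex $C$ of free right $R$-modules,*
$$\dim H_p(C\otimes_RW)=\beta\dim H_p(C\otimes_RW').$$
*If $W,W'$ are reflexive, the same holds for $H^p\operatorname{Hom}_R(C,-)$, with $C$ a complex of free left modules.*

*Proof.* Write $C$ as the directed union of its subcomplexes $C^i$ spanned by finitely many basis elements. The image of $H_p(C^i\otimes W)$ in $H_p(C^j\otimes W)$ has dimension
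$$\operatorname{rk}_W(\mathrm{id}_{C^i_p})-\operatorname{rk}_W\partial^i_p-\operatorname{rk}_W\partial^j_{p+1}+\operatorname{rk}_W(C^j_{p+1}\to C^j_p/C^i_p).$$
Now apply (F4). For cohomology, use $\operatorname{Hom}_R(C,W)=(W^*\otimes_RC)^*$, (F3), and the same argument with sides exchanged. ∎

## 3. Free groups are local

Let $F$ be free on $s_1,\dots,s_r$, and put $s_0=1$. For maps $a_0,\dots,a_r\colon V\to V'$ of finite-dimensional modules and a submodule $X\subset V$, set
$$\operatorname{def}X=\dim X-\dim\sum_ia_iX.$$

For scalar coefficients, the next formula is a known description of noncommutative rank. The idea of cutting the tree comes from Linnell [Li] and Mai–Speicher–Yin [MSY].

**Lemma 3.1.** *Let $a_i\in M_{m\times n}(\mathcal U(\mathcal N))$ and $A=\sum_{i=0}^ra_i\otimes\lambda_{s_i}$. Then*
$$\dim\ker A=\max_{X\subset\mathcal U(\mathcal N)^n}\operatorname{def}X.$$

*Proof.* The operator $A$ maps the module induced from $X$ into the module induced from $\sum a_iX$. This gives "$\ge$".

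For the converse, multiply all $a_i$ on the right by $(1+\sum a_i^*a_i)^{-1}$. This changes neither side and makes them bounded. With $\mathcal H=L^2(\mathcal N)$ we have
$$A\colon\ell^2(F;\mathcal H^n)\to\ell^2(F;\mathcal H^m),\qquad(A\xi)(g)=\sum_ia_i\xi(s_i^{-1}g).$$
Let $e\in M_n(\mathcal N)$ project onto the closure of $\{\xi(1):A\xi=0\}$. By invariance under right translations, $\ker A\subset\ell^2(F;e\mathcal H^n)$. Let $f$ be the join of the range projections of the $a_ie$. Then $A$ restricts to
$$A'\colon\ell^2(F;e\mathcal H^n)\to\ell^2(F;f\mathcal H^m).$$

Form a bipartite graph on an input copy and an output copy of $F$, joining the input $g$ to each output $s_ig$. It is a tree, since contracting the $s_0$-edges gives the Cayley tree. Delete the edge from the input $1$ to the output $s_i$. For $\xi\in\ker A$, let $\xi'$ equal $\xi$ on the component containing the input $1$, and $0$ elsewhere. Then $A'\xi'$ is supported at $s_i$, with value $a_i\xi(1)$.

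These vectors and their right translates span a dense subspace of $\ell^2(F;f\mathcal H^m)$. So $A'$ has dense range, and $\dim\ker A=\operatorname{Tr}e-\operatorname{Tr}f=\operatorname{def}(e\,\mathcal U(\mathcal N)^n)$. ∎

This maximizer is defined analytically. To compare two representations we need algebraic near-maximizers. Call a submodule of $V$ or $V'$ *constructible* if it is obtained from $0,V,V'$ by finitely many sums, intersections, and images and preimages under the $a_i$. The following argument was suggested by the convex optimization method of Hamada and Hirai [HH].

**Lemma 3.2.** *The supremum of $\operatorname{def}$ over constructible submodules of $V$ equals its supremum over all submodules.*

*Proof.* Write $d=\dim$. Fix $X^\circ\subset V$, and put $Y^\circ=\sum a_iX^\circ$ and $\delta=\operatorname{def}X^\circ$. Fix an integer $L\geq1$. For constructible chains
$$V=X_0\supset X_1\supset\dots\supset X_{L+1}=0,\qquad V'=Y_0\supset Y_1\supset\dots\supset Y_{L+1}=0,$$
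define
$$\Psi=\sum_kk\,\big(d(X_k)+d(Y_k)\big)-L\sum_k\big(d(X_k\cap X^\circ)+d(Y_k\cap Y^\circ)\big).$$
All sums over $k$ run from $1$ to $L$. Choose chains for which $\Psi$ is within $1$ of its infimum. We test them against two moves.

*First move.* Replace $X_k$ by $X_{k-1}$ and $Y_k$ by $Y_{k+1}$, for $1\le k\le L$. The $X$-part of $\Psi$ changes by
$$d(V)+\sum_{k<L}d(X_k)-L\,d(X^\circ)-L\big(d(X_L)-d(X_L\cap X^\circ)\big).$$
The $Y$-part changes by $-\sum_kd(Y_k)+L\,d(Y_1\cap Y^\circ)$. The total change is at least $-1$, so
$$\sum_k\big(d(X_k)-d(Y_k)\big)\ge L\delta-d(V)-1.\tag{3}$$

*Second move.* Fix $a=a_i$. For $1\le k\le L$ put
$$X'_k=X_{k+1}+(X_k\cap a^{-1}Y_k),\qquad Y'_k=Y_{k-1}\cap(Y_k+aX_k).$$
These are again decreasing constructible chains. Set
$$f(k,l)=d(aX_k+Y_l)-d(Y_l)=d(X_k)-d(X_k\cap a^{-1}Y_l),$$
and $g_k=f(k,k-1)$. Then $g_1=g_{L+1}=0$. Additivity gives
$$d(X'_k)=d(X_k)-f(k,k)+g_{k+1},\qquad d(Y'_k)=d(Y_k)+f(k,k)-g_k.$$
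Thus the move preserves $\sum_k(d(X_k)+d(Y_k))$, and it lowers the first sum in $\Psi$ by $\sum_kg_k$.

Apply the same move to the map $a\colon X^\circ\to Y^\circ$ and the chains $X_k\cap X^\circ$, $Y_k\cap Y^\circ$. Their total dimension is preserved, and the resulting modules lie in $X'_k\cap X^\circ$ and $Y'_k\cap Y^\circ$. So the second sum in $\Psi$ does not decrease. By the choice of the chains, $\sum_kg_k\le1$. That is,
$$\sum_k\big(d(a_iX_k+Y_{k-1})-d(Y_{k-1})\big)\le1\qquad(0\le i\le r).\tag{4}$$

By (4), $\sum_kd(\sum_ia_iX_k)\le\sum_kd(Y_{k-1})+r+1$. Together with (3), this yields
$$\sum_k\operatorname{def}X_k\ge L\delta-d(V)-d(V')-r-2.$$
Divide by $L$ and let $L\to\infty$. ∎

**Theorem 3.3.** *The group $F$ is local.*

*Proof.* Let $R$ be $F$-graded. Write a matrix over $R$ as $A=\sum_{g\in B}A_g$, with $A_g$ over $R_g$. Take $B$ finite, containing $1$, and connected by edges $g\to s_ig$. For any representation $\phi$, the kernel of $\hat\phi(A)$ is isomorphic to the solution module of
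$$\sum_{g\in B}\phi(A_g)\xi_g=0,\qquad\xi_{s_ig}-\lambda_{s_i}\xi_g=0\quad(i\ge1;\ g,s_ig\in B).$$
The matrix of this system is $\sum_i\phi(b_i)\otimes\lambda_{s_i}$, for matrices $b_i$ over $R$ that do not depend on $\phi$.

Label the unknown $\xi_g$ by $g$, the first equation by $1$, and the equation of the edge $g\to s_ig$ by $s_ig$. If $x_k$ and $y_l$ are the resulting row and column labels, then
$$(b_i)_{kl}\in R_{x_k^{-1}s_iy_l}.\tag{5}$$

Consider an expression that builds a constructible submodule for the maps $\phi(b_i)$. We claim that there is a homogeneous matrix $(C\ D)$, depending only on the expression, such that the submodule is
$$\{v:\ \phi(C)v+\phi(D)z=0\text{ for some }z\}.\tag{6}$$
Moreover the columns of $C$ carry the labels $(y_l)$ for submodules of the source, and $(x_k)$ for submodules of the target.

This is clear for zero and for the whole module. We proceed by induction.

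* For an intersection, impose both systems.
* For a sum, impose the two systems on new variables $v',v''$, and add the equation $v=v'+v''$.
* For an image under $b_i$, translate all labels of the system for $v$ by $s_i$, and add $w=b_iv$. This is homogeneous by (5).
* For a preimage, translate all labels of the system for $w$ by $s_i^{-1}$, and add the same equation.

This proves the claim. The dimension of (6) is the number of columns of $C$, minus $\operatorname{rk}\phi(C\ D)$, plus $\operatorname{rk}\phi(D)$. So if $\phi_1,\phi_2$ agree on homogeneous matrices, corresponding constructible submodules have equal dimension, and hence equal $\operatorname{def}$. Lemmas 3.1 and 3.2 give $\dim\ker\hat\phi_1(A)=\dim\ker\hat\phi_2(A)$. ∎

## 4. Permanence

Locality passes to increasing unions, since a matrix involves only finitely many degrees.

**Proposition 4.1.** *Let $K\lhd Q$ with $P=Q/K$ local. If $K$ is local, or absorbing, or satisfies Lück's twisting conjecture, then $Q$ has the same property.*

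*Proof.* Let $\phi$ be a representation of a $Q$-graded ring $R$. Regard $R$ also as $P$-graded. Applying the hat construction for $P$ to $\hat\phi$ does not change ranks, because it amounts to composing with the embedding induced by $Q\to Q\times P$, $g\mapsto(g,gK)$. As $P$ is local, it suffices in each case to show that $\hat\phi_1,\hat\phi_2$ agree on $P$-homogeneous matrices.

For the last two properties, $R=\mathbb CQ$, $\phi_1=\pi$, and $\phi_2$ is the augmentation. A $P$-homogeneous matrix becomes a matrix over $\mathbb CK$ after multiplying its rows and columns by group elements. So the hypothesis on $K$ applies.

Now suppose that $K$ is local and that $\phi_1,\phi_2$ agree on $Q$-homogeneous matrices. Let $A\in M_n(R)$ be $P$-homogeneous, with row and column labels $z_1K,\dots,z_nK$. Then $A$ belongs to the $K$-graded ring $R'$ with
$$R'_g=\{B\in M_n(R):B_{kl}\in R_{z_k^{-1}gz_l}\}.$$
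Homogeneous matrices over $R'$ are $Q$-homogeneous over $R$. Hence the representations $\phi_j'$ of $R'$ induced by $\phi_j$ agree on them, and so $\hat\phi'_1,\hat\phi'_2$ agree on $A$. Finally, $\hat\phi'_j(A)$ is the conjugate of $\hat\phi_j(A)$ by $\operatorname{diag}(\lambda_{z_k})$. ∎

**Proposition 4.2.** *If $Q\preceq P$ and $P$ is local, then $Q$ is local.*

*Proof.* Take $(X,\mu)$ and $c$ as in the definition, and discard a null set so that all conditions hold everywhere. Let $\mathcal B=L^\infty(X)\rtimes Q$ be the von Neumann crossed product, with unitaries $v_g$. Let $R$ be $Q$-graded, and let $\phi_1,\phi_2$ agree on homogeneous matrices.

Let $\tilde R$ consist of the finite formal sums $\sum_gf_g$, where $f_g\colon X\to R_g$ is measurable with finitely many values. The product of $f_g$ and $f_{g'}$ has degree $gg'$ and is given by $x\mapsto f_g(g'x)f_{g'}(x)$. A representation $\phi$ of $R$ gives a representation of $\tilde R$:
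$$\tilde\phi(r1_E)=\phi(r)\otimes v_g1_E\in\mathcal U(\mathcal N\bar\otimes\mathcal B)\qquad(r\in R_g).$$
On the constants $R\subset\tilde R$, it agrees with $\hat\phi$.

For $h\in P$, let $R'_h$ consist of the sums in which each $f_g$ is supported on $\{x:c(g,x)=h\}$. Then $R'=\bigoplus R'_h$ is a $P$-graded subring of $\tilde R$.

Let $A\in M_n(R')$ be homogeneous with labels $z_1,\dots,z_n$. Define an equivalence relation on $X\times\{1,\dots,n\}$ by
$$(x,l)\sim(gx,k)\quad\text{if }c(g,x)=z_k^{-1}z_l.$$
For given $x,k,l$ there is at most one such $g$. So each class contains each index at most once, and we represent it by its point of least index.

Partition the representatives into countably many measurable sets $E_\alpha\times\{l_\alpha\}$ on which the following data are constant:

* the indices $k$ occurring in the class;
* the elements $g_k$ with $c(g_k,x)=z_k^{-1}z_{l_\alpha}$;
* the entries $A^\alpha_{kl}=(A_{kl})_{g_kg_l^{-1}}(g_lx)\in R_{g_kg_l^{-1}}$.

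The projections $\operatorname{diag}_k(1_{g_kE_\alpha})$, with zero entries at absent indices, sum to $1$ and commute with $\tilde\phi(A)$. Conjugation by $\operatorname{diag}(v_{g_k})$ identifies the corresponding block with $\phi(A^\alpha)\otimes1_{E_\alpha}$. Therefore
$$\operatorname{rk}\tilde\phi(A)=\sum_\alpha\mu(E_\alpha)\operatorname{rk}\phi(A^\alpha).$$
Each $A^\alpha$ is homogeneous, so $\tilde\phi_1,\tilde\phi_2$ agree on $A$.

Since $P$ is local, their hats agree on all matrices over $R'$. Here the hat does not change ranks: it is composition with the embedding $\mathcal B\to\mathcal B\bar\otimes LP$ induced by the groupoid embedding $\gamma\mapsto(\gamma,c(\gamma))$. So $\tilde\phi_1,\tilde\phi_2$ agree on all matrices over $R'$.

Finally, let $A$ be a matrix over $R$ with $n$ columns. There are sets $E$ of measure arbitrarily close to $1$ such that $A1_E$ has entries in $R'$. The ranks of $A$ and $A1_E$ differ by at most $n\mu(X\setminus E)$. Hence $\hat\phi_1,\hat\phi_2$ agree on $A$. ∎

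Thus **every group in $\mathcal C$ is local**. Theorem D(b) follows from Proposition 4.1, together with [BJ] for the sofic case.

### The examples

Suppose $Q$ and $P$ have commuting measure preserving actions on $\Omega$, with fundamental domains $Y$ and $X$ respectively, and that $X$ has finite positive measure. Then $Q$ acts on $X$ by $g\cdot x=c(g,x)gx$, where $c$ is a cocycle with values in $P$. Define $\gamma(x)\in Q$ by $x\in\gamma(x)Y$, and fix an injective map $j\colon Q\to\mathbb Z$. The cocycle
$$(g,x)\mapsto\big(c(g,x),\ j(\gamma(g\cdot x))-j(\gamma(x))\big)$$
shows that $Q\preceq P\times\mathbb Z$. Indeed, if $c(g,x)=1$, then $\gamma(g\cdot x)=g\gamma(x)$.

So $\mathcal C$ is closed under measure equivalence. It therefore contains the finite groups and, by [OW], all amenable groups. Also, if a second countable locally compact group has a lattice in $\mathcal C$, then all its discrete subgroups are in $\mathcal C$.

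Finite graph products of groups in $\mathcal C$ lie in $\mathcal C$, by induction on the number of vertices. Indeed, map the graph product to the direct product of one vertex group and the graph product of the others. The kernel acts freely on the Bass–Serre tree of the splitting along the link of that vertex, so it is free.

Hence right-angled Artin and Coxeter groups, and virtually special groups, are in $\mathcal C$. By [BHW], each $\operatorname{Isom}(\mathbb H^n)$ has a lattice that embeds in such a group. The automorphism group of a regular locally finite tree has a free lattice. Taking products gives the remaining examples of §1.

## 5. Locally indicable groups

**Theorem 5.1.** *Locally indicable groups are absorbing.*

With §4 this proves Theorem D(a). The proof adapts Hughes's induction [Hu], as developed in [DHS] and [JL], to our coefficients.

Fix $\pi\colon Q\to\mathcal U(\mathcal N)^\times$. Put $[g]=\pi(g)\otimes\lambda_g$ and $\mathcal U_H=\mathcal U(\mathcal N\bar\otimes LH)$ for $H\le Q$. By (F1) and (F2), an element of $\mathcal U_H$ that is invertible in $\mathcal U_Q$ is invertible in $\mathcal U_H$.

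Let $\chi\colon H\to\mathbb Z$ be onto with kernel $K$. Choose $h$ with $\chi(h)=1$, and put $t=1\otimes\lambda_h$. Then $[g]\in\mathcal U_Kt^{\chi(g)}$ for $g\in H$. The skew Laurent polynomial ring $\mathcal U_K[t^{\pm1}]$ embeds diagonally in $\Pi=\mathcal U_H\times\mathcal U_K((t))$.

**Lemma 5.2.** *There is a ring $\mathcal E$ with $\mathcal U_K[t^{\pm1}]\subset\mathcal E\subset\Pi$ such that, for $(x,\sigma)\in\mathcal E$:*

1. *if the lowest nonzero coefficient of $\sigma$ is invertible, then $(x,\sigma)$ is invertible in $\mathcal E$;*
2. *if $\sigma=0$, then $x=0$.*

*Proof.* Let $T\in M_n(\mathcal U_K)t$. For $|z|=1$, the trace-preserving automorphism $\lambda_g\mapsto z^{\chi(g)}\lambda_g$ sends $T$ to $zT$. So the modules $\ker(1-zT)\subset\mathcal U_H^n$ all have the same dimension. They are independent eigenspaces, so this dimension is zero. Hence every matrix $M=C-T$ with $C\in GL_n(\mathcal U_K)$ is invertible over $\Pi$. Call such a matrix *good*.

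Let $\mathcal E^+\subset\Pi$ consist of the elements $uM^{-1}v$, where $M$ is good and $u,v$ are a row and a column over $\mathcal U_K$. We may always take $C=1$. This set contains $\mathcal U_K$ and $t$, and is stable under conjugation by $t^{\pm1}$. It is a ring: use block diagonal matrices for sums, and $\left(\begin{smallmatrix}M&-vu'\\0&M'\end{smallmatrix}\right)$ for products. Put $\mathcal E=\bigcup_kt^{-k}\mathcal E^+$.

Let $y=u(1-T)^{-1}v$. If its constant term $uv$ vanishes, then $t^{-1}y=(t^{-1}uT)(1-T)^{-1}v\in\mathcal E^+$. If $uv$ is invertible, then $\left(\begin{smallmatrix}1-T&v\\u&0\end{smallmatrix}\right)$ is good, and the lower right entry of its inverse is $-y^{-1}$. These two observations prove (1).

For (2), suppose that $uT^jv=0$ for all $j\ge0$. The module $Z=\bigcap_j\ker(uT^j)\subset\mathcal U_H^n$ contains $v$ and is $T$-invariant. So $Z'=(1-T)^{-1}Z$ contains $Z$ and has the same dimension. Then $uZ'\subset\mathcal U_H$ has dimension zero, and therefore vanishes. ∎

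If $(x,\sigma)\in\mathcal E$, we call $\sigma$ an *expansion* of $x$. We regard its terms as elements of $\mathcal U_Kt^k\subset\mathcal U_H$.

*Proof of Theorem 5.1.* Replace $\mathcal N$ by $\mathcal N\oplus\mathbb C$ and $\pi$ by $\pi\oplus1$. It suffices to show that the elements $[g]$ lie in a division $\mathbb C$-subalgebra $D\subset\mathcal U_Q$. Projecting to the two summands then shows that both sides of (2) equal the rank over $D$.

*Formulas.* Recursively, a *formula* is a finite, possibly empty, formal sum $f=\sum_jm_j$ of *monomials*
$$m=c\,f_1^{-1}\cdots f_r^{-1}[g]\qquad(c\in\mathbb C,\ g\in Q,\ r\ge0).$$
The *inner formulas* $f_i$ are required to have invertible values in $\mathcal U_Q$. The *labels* of a formula are the group elements occurring in it at any depth. Using the natural sum $\oplus$ of ordinals, define complexities by
$$o(m)=\bigoplus_i\omega^{o(f_i)},\qquad o(f)=\bigoplus_j\omega^{o(m_j)}.$$
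These ordinals are below $\varepsilon_0$, so inner formulas have strictly smaller complexity. Recall that $\oplus$ is strictly monotone, and that a finite natural sum of ordinals below $\omega^\gamma$ is below $\omega^\gamma$.

Conjugating all labels by $g$ preserves complexity and conjugates the value by $[g]$. So a product $mm'$ can be rewritten as a monomial of complexity $o(m)\oplus o(m')$. Hence the values of formulas form an algebra $D$, which contains the inverse of each of its elements that is invertible in $\mathcal U_Q$. We prove by induction on complexity that every value is zero or invertible.

Call a formula *reduced* if one of its monomials ends in $[1]$ and all its inner formulas are reduced. Every nonempty formula has the same value as $f'[g]$, for some $g$ and some reduced $f'$ of the same complexity. To see this, reduce the inner formulas, move group elements to the right by conjugation, and factor out the last label of one monomial.

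So let $f$ be reduced, and assume the assertion in all smaller complexities. Let $H$ be generated by the labels of $f$. If $H=1$, the value is a scalar. Otherwise choose an epimorphism $\chi\colon H\to\mathbb Z$ with kernel $K$. Call a formula *flat* if all its labels lie in $K$. Its value then lies in $\mathcal U_K$. The formula $f$ is not flat.

**Claim.** *Let $e$ be a reduced, non-flat formula with labels in $H$ and $o(e)\le o(f)$. Its value has an expansion in which every term is the value of a formula of complexity less than $o(e)$.*

We use induction on $o(e)$. Let $e'$ be a non-flat inner formula of $e$, with an expansion $\sum e'_k$ as in the claim. By Lemma 5.2(2) this series is nonzero. Its lowest term $e'_d$ is invertible by the main induction hypothesis. By Lemma 5.2(1), the inverse of $e'$ has the expansion
$$\sum_{j\ge0}\Big(-(e'_d)^{-1}\sum_{k>d}e'_k\Big)^j(e'_d)^{-1}.$$
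Each term of this series is a finite sum of monomials all of whose inner formulas have complexity less than $o(e')$. These monomials have complexity less than $\omega^{o(e')}$.

Consequently, if a monomial $m$ of $e$ has a non-flat inner formula, each term of its expansion is a finite sum of monomials of complexity less than $o(m)$. Such a sum has complexity less than $\omega^{o(m)}$. Every other monomial of $e$ lies in a single degree, namely $\chi(g)$, where $g$ is its last label.

If some monomial is of the first kind, the claim follows by strict monotonicity. Otherwise the monomials occupy at least two degrees, because $e$ is reduced and not flat. Each term of the expansion is then a proper subsum of $e$. This proves the claim.

Apply the claim to $f$. Every term of its expansion is zero or invertible. By Lemma 5.2, the value of $f$ is zero or invertible. ∎

## 6. Proofs of Theorem B and Corollary C

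Put $G=\pi_1E$ and $Q=\pi_1B=G/N$. The Serre spectral sequence has
$$E^2_{pq}=H_p(C_*(\tilde B)\otimes_{\mathbb CQ}W),\qquad W=H_q(C_*(\bar F)\otimes_{\mathbb CN}\mathcal U(G)).$$
By (F2), $\beta=\dim W=b_q(\bar F;N)$. The case $\beta=0$ is trivial, so assume $0<\beta<\infty$. The class $\bar g\in Q$ of $g\in G$ acts on $W$ by $c\otimes u\mapsto\theta_g(c)\otimes gu$, where the chain map $\theta_g$ is given by fibre transport.

Let $\mathcal U'=\mathcal U(G\times Q)$. The maps $\iota(g)=(g,1)$ and $\Delta(g)=(g,\bar g)$ induce two embeddings $\mathcal U(G)\to\mathcal U'$, and these coincide on $\mathbb CN$. By (F2),
$$\hat W=W\otimes_\iota\mathcal U'\ \cong\ H_q(C_*(\bar F)\otimes_{\mathbb CN}\mathcal U')\ \cong\ W\otimes_\Delta\mathcal U'.$$
The hat action on the left and the induced action on the right both become $c\otimes u\mapsto\theta_g(c)\otimes(g,\bar g)u$. Hence $\operatorname{rk}_W=\operatorname{rk}_{\hat W}$.

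By Lemma 2.1 and Theorem D(a), $\operatorname{rk}_{\hat W}=\beta\operatorname{rk}_{\mathcal U(Q)}$. Lemma 2.2 now gives $\dim E^2_{pq}=\beta\,b_p(\tilde B)$.

Inequality (1) follows because $E^\infty_{pq}$ is a subquotient of $E^2_{pq}$. The differentials into or out of total degree $n$ involve only rows $q\le n$, and each changes both row and column. If the base or the fibre has at most one nonzero $L^2$-Betti number, each of these differentials has a source or target of dimension zero. So equality holds. For group extensions, use $BN\to BG\to BQ$. This proves Theorem B.

Corollary C is the equality case. Asphericity of $B$ gives $\bar F=\tilde F$, and $b_m(\tilde B)=|\chi(B)|$ if $\dim B=2m$. Its last assertion follows from §4 and the Hopf–Singer conjecture for locally symmetric spaces [Bo]. ∎

## 7. Proof of Theorem A

We recall what we need from [ST, §4]. The groupoid ring $\mathcal R(\mathcal H)$ is spanned over $L^\infty(\mathcal H^0)$ by the indicators of local sections. The groups $H^*(\mathcal H,-)$ are the derived functors of invariants on the category of $\mathcal R(\mathcal H)$-modules that are complete in the rank metric, and $b_p(\mathcal H)=\dim H^p(\mathcal H,\mathcal U(\mathcal H))$.

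Completion is exact and sends free modules to projective objects. So, for complete $M$ and a free resolution $C_*$ of $L^\infty(\mathcal H^0)$,
$$H^*(\mathcal H,M)=H^*\operatorname{Hom}_{\mathcal R(\mathcal H)}(C_*,M).\tag{7}$$
Inducing and completing a free $\mathbb CP$-resolution of $\mathbb C$, as in [ST, Lemma 7.2], similarly gives
$$H^*(Y\rtimes P,M)=H^*(P,M).\tag{8}$$
In a strong extension, a local section of $\mathcal Q$ acts on the $\mathcal S$-invariants of a complete $\mathcal R(\mathcal G)$-module through any lift to $\mathcal G$. Deriving this functor gives $H^q(\mathcal S,-)$ with its $\mathcal Q$-action.

Put $R=\mathcal R(\mathcal Q)$, $\mathcal U=\mathcal U(\mathcal G)$ and $W=H^q(\mathcal S,\mathcal U)$. By (7) for $\mathcal S$ and (F3), $W$ is the dual of $H_q(\mathcal U\otimes_{\mathcal R(\mathcal S)}C_*)$. So $W$ has dimension $\beta=b_q(\mathcal S)$, and it is reflexive by (F5). If $\beta=0$ then $W=0$, so assume $\beta>0$.

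In case (1), let $c\colon Y\rtimes P\to P$ be the projection. In both cases, let $R'_h\subset R$ consist of the functions supported on $c^{-1}(h)$. Then $R'=\bigoplus_hR'_h$ is a $P$-graded subring, and $R'_1=L^\infty(\mathcal Q^0)$.

**Step 1: $\operatorname{rk}_W=\operatorname{rk}_{\hat W}$ on $R'$.** Let $\theta\colon\mathcal G\to\mathcal Q$ be the quotient map, and put $\mathcal U'=\mathcal U(\mathcal G\times P)$. The maps
$$\iota(\gamma)=(\gamma,1),\qquad\Delta(\gamma)=(\gamma,c(\theta\gamma))$$
induce embeddings of groupoid rings and of affiliated algebras. They coincide on $\mathcal S$. By (F5), both natural maps
$$W\otimes_\iota\mathcal U'\longrightarrow H^q(\mathcal S,\mathcal U')\longleftarrow W\otimes_\Delta\mathcal U'\tag{9}$$
are dimension isomorphisms. By functoriality, they are $R$-linear for the actions on the middle term defined through $\iota$ and $\Delta$ respectively.

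To compare these two actions, resolve $\mathcal U'$ by injective complete $\mathcal R(\mathcal G\times P)$-modules $J^*$. These modules are acyclic for $\mathcal S$-invariants, by the description above applied to the strong extension $\mathcal S\to\mathcal G\times P\to\mathcal Q\times P$. So the complex $(J^*)^{\mathcal S}$ computes both actions.

If $\psi$ lifts a local section of degree $h$, then $\Delta(\psi)=\iota(\psi)\lambda_h$. Here $\lambda_h$ acts on $J^*$ as a chain map extending left multiplication on $\mathcal U'$. Therefore the first map in (9) intertwines the hat action with the $\Delta$-action. This proves Step 1.

Let $\phi$ be the representation of $R$ given by Lemma 2.1. Then
$$\operatorname{rk}_W=\beta\operatorname{rk}\hat\phi\quad\text{on }R'.\tag{10}$$

**Step 2: case (1).** Restrict (10) to $\mathbb CP\subset R'$. Theorem D(a) gives $\operatorname{rk}_W=\beta\operatorname{rk}_{\mathcal U(\mathcal Q)}$ on $\mathbb CP$. By (8) and Lemma 2.2, $\dim E_2^{pq}=\beta\,b_p(\mathcal Q)$.

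**Step 3: case (2).** Let $\rho\colon R\to\mathcal U(\mathcal Q)$ be the inclusion, and let $\nu$ be the probability measure on $\mathcal Q^0$. We show that $\phi$ and $\rho$ agree on homogeneous matrices.

The groupoid $\mathcal Q$ is ergodic, so sets of equal measure are related by a local section [ST, Lemma 3.8]. Thus the finitely additive probability measure $E\mapsto\operatorname{rk}\phi(1_E)$ depends only on $\nu(E)$. Since $\nu$ is atomless or uniform on a finite set, it follows that $\operatorname{rk}\phi(1_E)=\nu(E)$.

Outside a set of arbitrarily small measure, bounded invertible row and column operations turn any matrix over $L^\infty(\mathcal Q^0)$ into a diagonal matrix of indicators. So $\phi$ and $\rho$ agree on matrices over $R'_1$.

Now let $A\in M_n(R')$ be homogeneous with labels $z_k$. Since $c$ has trivial kernel, each $c^{-1}(z_k^{-1}z_l)$ is the graph of a local section. Let $v_{kl}\in R'$ be its indicator. As in Proposition 4.2, these sections define an equivalence relation on $\mathcal Q^0\times\{1,\dots,n\}$ whose classes contain each index at most once.

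Let $E_l$ be the set of $y$ such that $(y,l)$ has least index in its class, and put $V_l=\operatorname{diag}_k(v_{kl}1_{E_l})$. The elements $V_lV_l^*$ are orthogonal idempotents that sum to $1$ and commute with $A$. So, in every representation of $R$,
$$\operatorname{rk}A=\sum_l\operatorname{rk}(V_l^*AV_l).$$
The matrices $V_l^*AV_l$ have entries in $R'_1$. Hence $\phi$ and $\rho$ agree on $A$.

As $P$ is local, $\operatorname{rk}\hat\phi=\operatorname{rk}\hat\rho$ on $R'$. Also $\operatorname{rk}\hat\rho=\operatorname{rk}\rho$, by the embedding $\gamma\mapsto(\gamma,c(\gamma))$. With (10), this gives $\operatorname{rk}_W=\beta\operatorname{rk}_{\mathcal U(\mathcal Q)}$ on $R'$.

For any matrix $A$ over $R$, there are sets $E$ of measure arbitrarily close to $1$ such that $A1_E$ has entries in $R'$. Since $\operatorname{rk}_W(1-1_E)=\beta(1-\nu(E))$, the equality extends to $R$. By (7) and Lemma 2.2, $\dim E_2^{pq}=\beta\,b_p(\mathcal Q)$.

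The inequality and its equality case follow as in §6. ∎

## 8. What is not proved

We do not know whether Theorems A and B hold for all quotients, even for all linear groups. By §§6 and 7, Theorem B and case (1) of Theorem A hold for every absorbing group. A proof that all groups are absorbing would in particular settle Lück's twisting conjecture.
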